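\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Carleson--Hunt theorem for Clark measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\theta$ be an inner function and let $\sigma$ be one of its Clark
measures. Poltoratski proved that the Fourier series of a function in
the model space $K^2_\theta$ converges in $L^2(\sigma)$ and is Abel
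summable $\sigma$-almost everywhere. We settle the question of almost
everywhere convergence. For $2<p<\infty$, the maximal partial sum
operator maps $K^p_\theta$ into $L^p(\sigma)$, with a bound depending
only on $p$, and the series converges $\sigma$-almost everywhere. For
$p=2$, convergence fails for every Ahlfors regular measure of dimension
$0<s<1$: some continuous function on the support has an expansion that
diverges at every point of the support. For these measures the partial
sums are $o(\sqrt{\log n})$ almost everywhere, $\log n$ is a Weyl
multiplier, and both statements are sharp. We also show that the maximal
normalized Cauchy transform, which always has weak type $(2,2)$, need not
have strong type $(2,2)$. The counterexamples are built on the zeros of
the Cauchy transform attached to the gaps of the support.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a singular probability measure on the unit circle $\T$.
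Its Cauchy transform and its normalized Cauchy transform are
\[
 \K\mu(z)=\int_\T\frac{d\mu(\zeta)}{1-\overline\zeta z},\qquad
 V_\mu f=\frac{\K(f\mu)}{\K\mu}.
\]
The function $\theta=1-1/\K\mu$ is inner, $\mu$ is one of its Clark
measures, and $V_\mu$ maps $L^2(\mu)$ unitarily onto
$K^2_\theta=H^2\ominus\theta H^2$ \cite{Clark}. In 1993 Poltoratski
\cite{Pol93} proved that $F=V_\mu f$ tends nontangentially to $f$ at
$\mu$-almost every point, and that
\begin{equation}
 f(\zeta)=\sum_{n\ge0}\widehat F(n)\zeta^n
 \label{eq:series}
\end{equation}
in the norm of $L^2(\mu)$. Thus every singular measure carries a
canonical Fourier expansion, and the theorems of Riesz--Fischer and
Fatou hold for it. This leaves the question whether Carleson's theorem
holds too, that is, whether \eqref{eq:series} converges $\mu$-almost
everywhere. We show that it can fail to do so, and that it always does
if $F\in H^p$ for some $p>2$.

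\subsection*{Convergence above the critical exponent}
Write $S_nF=\sum_{0\le k<n}\widehat F(k)z^k$. Theorem~\ref{thm:hunt}
states that
\[
 \Bigl\|\sup_n|S_nF|\Bigr\|_{L^p(\sigma)}\le C_p\|F\|_{H^p},
 \qquad F\in K^p_\theta,\quad2<p<\infty,
\]
for every inner function $\theta$ and each of its Clark measures
$\sigma$. No geometric hypothesis is needed. The proof replaces $F$ by
$(1-\overline\theta)F$, which has the same partial sums and is small on
average wherever $\sigma$ has large density. We combine this with a
sparse bound that holds at every point of the circle.

\subsection*{Divergence on regular sets}
Suppose that $\mu$ is $s$-Ahlfors regular, with $0<s<1$ and support $E$.
The middle-thirds Cantor measure is an example.
Theorem~\ref{thm:divergence} gives $f\in C(E)$ for which
\eqref{eq:series} has unbounded partial sums at every point of $E$.
Together with Theorem~\ref{thm:upper}, it identifies the exact growth
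of the partial sums and the exact Weyl multiplier.

The mechanism is a separation of two scales. A short gap of length
$\ell$ carries a zero $p$ of $\K\mu$, at distance about $\ell$ from $E$
but only about $\ell^{2-s}$ from the circle. The kernel $(1-z/p)^{-1}$
is fixed by $V_\mu$. At nearby points of $E$, the $n$th remainder of its
Taylor series turns once when $n$ increases by about $\ell^{-1}$, and it
does not decay until $n$ reaches about $\ell^{s-2}$. Hence $L$
generations of gaps can be rotated separately before any of them decays.
With coefficients of size $L^{-1/2}$ they can be summed to a bounded
function on $E$, while a suitable remainder has size $L^{1/2}$.

\subsection*{The maximal normalized Cauchy transform}
Poltoratski \cite{Pol03} proved that the nontangential maximal operator
of $V_\mu$ is bounded on $L^p(\mu)$ for $1<p<2$, has weak type $(2,2)$,
and can be unbounded for $p>2$. Theorem~\ref{thm:maximal} decides the
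strong type at $p=2$. It fails, even for the radial maximal function.

\subsection*{Relation to earlier work}
The idea behind both counterexamples comes from Withanachchi
\cite{With}. For a regular measure on the line, that paper shows that
the zeros of the Cauchy transform are central in the gaps and that the
reciprocal transform has masses of order $\ell^{2-s}$ there. The Cauchy
kernels at the zeros then behave like a Haar system. In its Cantor
examples, square summability over generations governs $L^2$, while plain
summability governs the endpoint estimates. We use this contrast to
separate norm convergence from pointwise convergence.
Lemmas~\ref{lem:zero} and~\ref{lem:generation} adapt estimates from
\cite{With}, and the product \eqref{eq:product} is modeled on the
rational products used there to replace poles. That paper expands in
Cauchy kernels and does not consider Taylor series.

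Lacey, Sawyer, and Uriarte-Tuero \cite{LSU} had earlier paired the Cantor
measure with masses at the zeros of its Hilbert transform. Reguera and
Scurry \cite{RS} used that pair to separate the Hilbert transform from
the Hardy--Littlewood maximal operator. The divergent sum in
Section~\ref{sec:maximal} is of the same kind. Bounded products with
imaginary increments go back to Salem and Zygmund \cite{SZ}, and the
alignment of phases by a choice of $n$ goes back to Kolmogorov \cite{Kol}.

Two cases of the convergence question were already clear. Norm
convergence gives convergence at the atoms of a Clark measure. Also, the
Clark measures $\sigma_\alpha$, $\alpha\in\T$, average to Lebesgue
measure \cite{Al87}. For a fixed $F$, Carleson's theorem \cite{Carleson}
therefore gives convergence $\sigma_\alpha$-almost everywhere for almost
every $\alpha$. This says nothing about a prescribed $\alpha$, and
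arbitrary null sets are sets of divergence for Fourier series \cite{KK}.
We know of no earlier answer for a prescribed continuous Clark measure.
Theorem~\ref{thm:hunt} is a maximal form of Aleksandrov's embedding
$K^p_\theta\subset L^p(\sigma_\alpha)$, $p>2$; see \cite{Al89,CMR}.

The link between model spaces and inequalities with two weights is
developed by Nazarov and Volberg \cite{NV}. Sparse bounds for the
Carleson operator are due to Di Plinio and Lerner \cite{DL}. We follow
the stopping argument of Lerner \cite{Lerner}, and include it because we
cannot discard a Lebesgue null set. The classical Carleson--Hunt theorem
is an input to that argument.

The partial sums of \eqref{eq:series} are the Kaczmarz approximations of
$f$ by the exponentials $1,\zeta,\zeta^2,\ldots$, studied by Kwapie\'n and
Mycielski \cite{KM} and by Herr and Weber \cite{HW}.
Theorem~\ref{thm:divergence} thus shows that this algorithm can diverge
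everywhere on the support. The orthogonal mock Fourier series of the
middle-fourth Cantor measure form a different expansion, for which
Strichartz \cite{Str} and Tang and Wu \cite{TW} prove convergence
theorems. Denisov \cite{Den} studies pointwise divergence for the
nonlinear Fourier transform and for orthogonal polynomials on the circle.

Section~\ref{sec:prelim} collects the facts about Clark measures and
gaps, and Section~\ref{sec:results} states the four theorems. They are
proved in Sections~\ref{sec:hunt}--\ref{sec:maximal}.
Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We identify $\T$ with $\R/2\pi\Z$ through $\zeta=e^{ix}$. In this
variable $|x-y|$ is arc distance and $B(x,r)$ is a closed arc. Normalized
Lebesgue measure is $m$. We write $|I|=m(I)$, and $\|\cdot\|_p$ is the
norm of $L^p(m)$.

\subsection{Model spaces and Clark measures}
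For a nonconstant inner function $\theta$, put
$K^p_\theta=H^p\cap\theta\overline{H^p_0}$. The Clark measures are
defined by
\[
 \int_\T\frac{1-|z|^2}{|\zeta-z|^2}\,d\sigma_\alpha(\zeta)
 =\frac{1-|\theta(z)|^2}{|\alpha-\theta(z)|^2},
 \qquad z\in\D,\quad\alpha\in\T.
\]
Replacing $\theta$ by $\overline\alpha\theta$ does not change
$K^p_\theta$, so in the proofs we take $\alpha=1$ and write
$\sigma=\sigma_1$.

We use the theorems of Clark and Poltoratski in the following form
\cite{Clark,Pol93,CMR}. Every $F\in K^2_\theta$ has nontangential limits
$\sigma$-almost everywhere, and these limits define a unitary map from
$K^2_\theta$ onto $L^2(\sigma)$. If $\mu$ is a singular probability
measure and $\theta=1-1/\K\mu$, then $\sigma=\mu$ and the inverse map is
$V_\mu$.

Clearly $V_\mu1=1$. Since $\K\mu(z)=\int\zeta(\zeta-z)^{-1}d\mu(\zeta)$,
partial fractions give, for $|p|>1$,
\begin{equation}
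 V_\mu\Bigl[\frac1{1-\zeta/p}\Bigr](z)
 =\frac1{1-z/p}\Bigl(1-\frac{\K\mu(p)}{\K\mu(z)}\Bigr).
 \label{eq:kernel}
\end{equation}

For an arc $I$, let $\av{u}_{q,I}=(|I|^{-1}\int_I|u|^q\,dm)^{1/q}$.

\begin{lemma}
\label{lem:arc}
There is an absolute constant $C$ such that
$\sigma(I)\av{1-\theta}_{2,I}^2\le C|I|$ for every arc $I$.
\end{lemma}

\begin{proof}
We have $|1-\theta|^2=2\Re(1-\theta)$ almost everywhere on $\T$. The
product of the Poisson integrals of $\sigma$ and $|1-\theta|^2$ at $z$ is
therefore
\[
 \frac{1-|\theta(z)|^2}{|1-\theta(z)|^2}\cdot2\Re(1-\theta(z))\le4.
\]
Choose $z$ so that its Poisson kernel is at least $c/|I|$ on $I$.
\end{proof}

\subsection{Partial sums and maximal estimates}
For $u\in L^1(m)$ and $n\ge1$, set
\[
 S_nu(x)=\sum_{k=0}^{n-1}\widehat u(k)e^{ikx}
 =\int_\T\frac{1-e^{in(x-y)}}{1-e^{i(x-y)}}\,u(y)\,dm(y),
 \qquad S_*u=\sup_n|S_nu|.
\]
These functions are defined at every point. Let $F\in K^p_\theta$. Since
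$\overline\theta F$ has only negative frequencies,
\begin{equation}
 S_nF=S_nu,\qquad u=(1-\overline\theta)F.
 \label{eq:replace}
\end{equation}
For the same reason, the function $F_N=z^{-N}(F-S_NF)$ belongs to
$K^p_\theta$. It satisfies
\begin{equation}
 S_{N+n}F-S_NF=z^NS_nF_N.
 \label{eq:shift}
\end{equation}

Let $M_qu(x)=\sup_{I\ni x}\av{u}_{q,I}$. This operator has weak type
$(q,q)$ and is bounded on $L^p(m)$ for $p>q$. Let $P_+$ be the Riesz
projection, and put
\[
 \mathcal Cu=\sup_{n\ge0}|P_+(e^{-in\,\cdot}u)|.
\]
Since $\mathcal Cu\le|P_+u|+S_*u$, the theorems of M.~Riesz and of
Carleson and Hunt \cite{Carleson,Hunt} give
\begin{equation}
 \|\mathcal Cu\|_q\le C_q\|u\|_q,\qquad1<q<\infty.
 \label{eq:CH}
\end{equation}

\subsection{Regular sets and the zeros in their gaps}
Fix $0<s<1$. The first lemma concerns a single interval, so that it
applies both on the circle and on the line.

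\begin{lemma}
\label{lem:zero}
Let $g\subset\R$ be an open interval of length $\ell$, and let $d(w)$ be
the distance from $w$ to its endpoints. Let $G$ be holomorphic in the
disc with diameter $g$ and real on $g$. Suppose that
\[
 |G(w)|\le Bd(w)^{s-1}\ \text{ in the disc},\qquad
 G'(x)\ge B^{-1}d(x)^{s-2}\ \text{ on }g.
\]
Then $G$ has exactly one zero $a$ in $g$. Moreover,
$d(a)\ge2\kappa\ell$, $G'(a)\asymp\ell^{s-2}$, and
\begin{equation}
 |G(w)-G'(a)(w-a)|\le\tfrac14G'(a)|w-a|,\qquad|w-a|\le\kappa\ell.
 \label{eq:linear}
\end{equation}
Here $\kappa>0$ and the implied constants depend only on $B$ and $s$.
\end{lemma}

\begin{proof}
Since $s-2<-1$, the function $G$ increases from $-\infty$ to $+\infty$
on $g$. Integrating $G'$ between its zero $a$ and the midpoint of $g$
gives
\[
 \frac{d(a)^{s-1}-(\ell/2)^{s-1}}{B(1-s)}\le B(\ell/2)^{s-1}.
\]
Hence $d(a)\ge c\ell$, and $|G|\le C\ell^{s-1}$ on the disc
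$|w-a|\le d(a)/2$. Cauchy's estimates give $G'(a)\le C\ell^{s-2}$. They
also bound the left side of \eqref{eq:linear} by $C\ell^{s-3}|w-a|^2$ for
$|w-a|\le d(a)/4$. As $G'(a)\ge B^{-1}\ell^{s-2}$, any sufficiently small
$\kappa$ will do.
\end{proof}

A probability measure $\mu$ on $\T$ with support $E$ is
\emph{$s$-Ahlfors regular} if, for some $A\ge1$,
\begin{equation}
 A^{-1}r^s\le\mu(B(x,r))\le Ar^s,\qquad x\in E,\quad0<r\le\pi.
 \label{eq:regular}
\end{equation}
Constants in statements about such a measure depend only on $A$ and $s$.
The upper bound extends to all centers and radii, with a larger
constant. Comparing masses of disjoint arcs shows that
\begin{equation}
 \text{a $t$-separated subset of }E\cap B(x,r)
 \text{ has at most }C(r/t)^s\text{ points},\qquad0<t\le r.
 \label{eq:separated}
\end{equation}
In particular $m(E)=0$, so $\mu$ is singular. A \emph{gap} is a component
$g$ of $\T\setminus E$, and $\ell_g$ is its arc length.

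For complex $w$, we have
\[
 \K\mu(e^{iw})=\frac{1-iG(w)}2,\qquad
 G(w)=\int_\T\cot\frac{t-w}2\,d\mu(t).
\]
Summation over dyadic annuli gives $|G(w)|\le C\dist(w,E)^{s-1}$ for
$|\Im w|\le\pi$. On a gap,
\[
 G'(x)=\frac12\int_\T\frac{d\mu(t)}{\sin^2((t-x)/2)}\ge c\dist(x,E)^{s-2},
\]
by the lower bound in \eqref{eq:regular} at the nearer endpoint. Thus
Lemma~\ref{lem:zero} applies to each gap $g$. Denote the zero by $a_g$.

\begin{lemma}
\label{lem:pole}
For every sufficiently short gap $g$, the function $\K\mu$ has a zero
$p_g=e^{ib_g}$ with
\[
 |b_g-a_g|\le C\ell_g^{2-s},\qquad\Im b_g\le-c\ell_g^{2-s}.
\]
In particular $|p_g|>1$, and $V_\mu$ fixes $(1-z/p_g)^{-1}$.
\end{lemma}

\begin{proof}
For short gaps, $\frac34G'(a_g)\kappa\ell_g>1$. By \eqref{eq:linear} and
Rouch\'e's theorem, $G+i$ has a zero $b_g$ with
$|b_g-a_g|<\kappa\ell_g$. Put $v=G'(a_g)(b_g-a_g)$. Then
$|v+i|\le|v|/4$, so $|v|\le4/3$ and $\Im v\le-2/3$. This proves both
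estimates. The last assertion follows from \eqref{eq:kernel}.
\end{proof}

\begin{lemma}
\label{lem:generation}
There are $\kappa_0,c_*\in(0,1)$ such that, for $0<r\le1$, the family
$\G(r)=\{g:\kappa_0r\le\ell_g\le r\}$ has the following properties.
\begin{enumerate}
\item If $g\in\G(r)$ and $x\notin g$, then $|x-a_g|\ge c_*r$.
\item For each $x\in E$, some $g\in\G(r)$ satisfies $|x-a_g|\le r$.
\item For $x\in E$ and $t\ge c_*r$, at most $C(t/r)^s$ gaps $g\in\G(r)$
satisfy $|x-a_g|\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in E$. By \eqref{eq:regular}, some $y\in E$ has
$cr\le|x-y|\le r$. By \eqref{eq:separated}, the part of $E$ between $x$
and $y$ is covered by $C\kappa_0^{-s}$ arcs of radius $\kappa_0r$. If all
gaps between $x$ and $y$ were shorter than $\kappa_0r$, the doubled arcs
would cover the whole arc from $x$ to $y$. This would give
$c\le C\kappa_0^{1-s}$, which is false for small $\kappa_0$. Hence (2)
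holds. Lemma~\ref{lem:zero} gives (1) with $c_*=2\kappa\kappa_0$. For
(3), apply \eqref{eq:separated} to the left endpoints of the gaps.
\end{proof}

\section{Main results}
\label{sec:results}

\begin{theorem}[The Carleson--Hunt inequality above exponent two]
\label{thm:hunt}
Let $2<p<\infty$. There is a constant $C_p$, depending only on $p$, such
that
\[
 \|S_*F\|_{L^p(\sigma_\alpha)}\le C_p\|F\|_p
\]
for every nonconstant inner function $\theta$, every $\alpha\in\T$, and
every $F\in K^p_\theta$. The Fourier series of $F$ converges
$\sigma_\alpha$-almost everywhere to the nontangential limit of $F$.
\end{theorem}

\begin{theorem}[Divergence at exponent two]
\label{thm:divergence}
Let $\mu$ be an $s$-Ahlfors regular probability measure on $\T$, with
$0<s<1$ and support $E$.
\begin{enumerate}
\item If $0<\psi_n=o(\sqrt{\log n})$, there is $f\in C(E)$ such that
$F=V_\mu f$ satisfies
\[
 \limsup_{n\to\infty}\frac{|S_nF(x)|}{\psi_n}=\infty
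 \qquad\text{for every }x\in E.
\]
\item If $0\le\omega_n=o(\log n)$, there is $f\in C(E)$ such that
$F=V_\mu f$ satisfies
\[
 \sum_n\omega_n|\widehat F(n)|^2<\infty,\qquad
 S_*F(x)=\infty\quad\text{for every }x\in E.
\]
\end{enumerate}
\end{theorem}

Both rates are optimal, by the second part of the next result.

\begin{theorem}[Growth and Weyl multipliers]
\label{thm:upper}
Let $\sigma$ be a Clark measure of $\theta$, let $F\in K^2_\theta$, and
let $N\ge2$. With $\beta=2$ and an absolute constant $C$,
\begin{equation}
 \int_\T\max_{n\le N}|S_nF|^2\,d\sigma\le C(\log N)^\beta\|F\|_2^2,
 \label{eq:upper}
\end{equation}
and the Fourier series of $F$ converges $\sigma$-almost everywhere
whenever
\begin{equation}
 \sum_{n\ge2}|\widehat F(n)|^2(\log n)^\beta<\infty.
 \label{eq:weyl}
\end{equation}
If $\sigma$ is an $s$-Ahlfors regular probability measure, $0<s<1$, both
statements hold with $\beta=1$ and $C=C(A,s)$. In that case
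$S_nF=o(\sqrt{\log n})$ at $\sigma$-almost every point, for every
$F\in K^2_\theta$.
\end{theorem}

For $\beta=1$, \eqref{eq:weyl} is the classical condition of Kolmogorov,
Seliverstov, and Plessner \cite[Chapter~XIII]{Zyg}. Carleson's theorem
removes it for Lebesgue measure. For regular Clark measures its logarithm
cannot be lowered.

\begin{theorem}[Failure of the strong maximal estimate]
\label{thm:maximal}
There are a singular probability measure $\nu$ on $\T$ and
$f\in L^2(\nu)$ such that
\[
 \int_\T\sup_{0<r<1}|V_\nu f(r\zeta)|^2\,d\nu(\zeta)=\infty.
\]
\end{theorem}

\section{Convergence above the critical exponent}
\label{sec:hunt}

\subsection{A sparse bound at every point}
Dyadic arcs are obtained from $[0,2\pi)$ by repeated bisection and are
half-open. Let $3I$ be the concentric arc of triple length, with $3I=\T$
when $|I|>1/3$. A family $\Sp$ of dyadic arcs is \emph{sparse} if there
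are pairwise disjoint measurable sets $D_I\subset I$, $I\in\Sp$, with
$m(D_I)\ge|I|/2$.

\begin{lemma}
\label{lem:sparse}
Let $1<q<\infty$ and $u\in L^q(m)$. There is a sparse family $\Sp$ such
that
\[
 S_*u(x)\le C_q\sum_{I\in\Sp}\av{u}_{q,3I}\mathbf1_I(x)
 \qquad\text{for every }x\in\T.
\]
\end{lemma}

\begin{proof}
Suppose first that $v\in L^q(m)$ vanishes on $3J$. For $x\in J$, put
\[
 T_nv(x)=\int_\T\frac{e^{-iny}v(y)}{1-e^{i(x-y)}}\,dm(y).
\]
Then $S_nv=T_0v-e^{inx}T_nv$ everywhere on $J$, and
$T_nv=P_+(e^{-in\,\cdot}v)$ almost everywhere on $J$. For $x,x'\in J$ and
$y\notin3J$, the kernels at $x$ and $x'$ differ by at most
$C|J|\,|x'-y|^{-2}$. Hence $|T_nv(x)-T_nv(x')|\le CM_1v(x')$, and
\begin{equation}
 \sup_{x\in J}S_*v(x)\le2\,\mathcal Cv(x')+CM_1v(x')
 \qquad\text{for almost every }x'\in J.
 \label{eq:offsupport}
\end{equation}

Write $u_I=u\mathbf1_{3I}$ and $\lambda_I=\av{u}_{q,3I}$. By
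\eqref{eq:CH} and the weak type of $M_q$, there is $B=B(q)$ such that,
for every dyadic arc $I$, the set
\[
 \Omega_I=\{x\in I:\max(\mathcal Cu_I(x),M_qu_I(x))>B\lambda_I\}
\]
has measure at most $|I|/8$. We claim that, for dyadic $J\subset I$,
\begin{equation}
 m(J\cap\Omega_I)\le\tfrac12|J|
 \quad\Longrightarrow\quad
 \sup_{x\in J}S_*(u_I-u_J)(x)\le C_q\lambda_I.
 \label{eq:step}
\end{equation}
Indeed, $J\setminus(\Omega_I\cup\Omega_J)$ has positive measure. At any
point $x'$ of this set, $\lambda_J\le M_qu_I(x')\le B\lambda_I$, because
$3J\subset3I$. Consequently
\[
 \mathcal C(u_I-u_J)(x')\le(B+B^2)\lambda_I,\qquad
 M_1(u_I-u_J)(x')\le B\lambda_I.
\]
Now \eqref{eq:offsupport}, with $v=u_I-u_J$, gives \eqref{eq:step}.

Define the successors of $I$ to be the maximal dyadic arcs $J\subset I$
with $m(J\cap\Omega_I)>|J|/4$. They are proper subarcs of total measure
at most $|I|/2$. Each satisfies the hypothesis of \eqref{eq:step},
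because $\Omega_I$ has density at most $1/4$ in its dyadic parent. Let
$\Sp$ consist of $\T$, its successors, their successors, and so on.
Removing from each arc its successors shows that $\Sp$ is sparse.

Fix $x$ and $n$, and let $\T=I_0\supset I_1\supset\cdots$ be the arcs of
$\Sp$ that contain $x$. By \eqref{eq:step},
\[
 |S_nu(x)|\le C_q\sum_{i<k}\lambda_{I_i}+|S_nu_{I_k}(x)|.
\]
Note that $|S_nu_J(x)|\le n\int_{3J}|u|\,dm\to0$ as $|J|\to0$. If the
chain is infinite, let $k\to\infty$. If it ends at $I_k$, then
\eqref{eq:step} applies to $I=I_k$ and every dyadic $J\subset I_k$
containing $x$. Letting $|J|\to0$ gives
$|S_nu_{I_k}(x)|\le C_q\lambda_{I_k}$. The lemma follows in both cases.
\end{proof}

\subsection{Summation over densities}
\begin{proof}[Proof of Theorem~\ref{thm:hunt}]
Choose $2<p_1<p$, and define $q>1$ by $1/q=1/2+1/p_1$. Apply
Lemma~\ref{lem:sparse} to $u=(1-\overline\theta)F$. For $j\in\Z$, put
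\[
 \Sp_j=\{I\in\Sp:2^j|I|\le\sigma(I)<2^{j+1}|I|\},\qquad
 h_j=\sum_{I\in\Sp_j}\av{u}_{q,3I}\mathbf1_I.
\]
The remaining arcs are $\sigma$-null. By \eqref{eq:replace},
$S_*F\le C_q\sum_jh_j$ at $\sigma$-almost every point.

For $I\in\Sp_j$, H\"older's inequality, Lemma~\ref{lem:arc} for $3I$, and
$|1-\theta|\le2$ give
\[
 \av{u}_{q,3I}\le\av{1-\theta}_{2,3I}\av{F}_{p_1,3I}
 \le C\min(1,2^{-j/2})\inf_IM_{p_1}F.
\]
Since $\sigma(I)\le2^{j+2}m(D_I)$ and the sets $D_I$ are disjoint,
\begin{equation}
 \Bigl(\sum_{I\in\Sp_j}\av{u}_{q,3I}^p\,\sigma(I)\Bigr)^{1/p}
 \le C_p2^{j/p}\min(1,2^{-j/2})\|F\|_p.
 \label{eq:layer}
\end{equation}

The family $\Sp_j$ also satisfies a packing condition for $\sigma$. For
$I'\in\Sp_j$,
\[
 \sum_{I\in\Sp_j,\ I\subset I'}\sigma(I)\le2^{j+2}|I'|\le4\sigma(I').
\]
Let $\varphi\ge0$ have norm one in $L^{p'}(\sigma)$. Write $\varphi_I$
for its $\sigma$-average on $I$, and $M_\sigma\varphi$ for its dyadic
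maximal function with respect to $\sigma$. Applying the packing condition
to the maximal arcs of $\Sp_j$ with $\varphi_I>t$ gives
\[
 \sum_{I\in\Sp_j,\ \varphi_I>t}\sigma(I)\le4\sigma\{M_\sigma\varphi>t\}.
\]
Integration in $t$ and Doob's inequality yield
$\sum_{I\in\Sp_j}\varphi_I^{p'}\sigma(I)\le4p^{p'}$. Now
\[
 \int h_j\varphi\,d\sigma=\sum_{I\in\Sp_j}\av{u}_{q,3I}\,\varphi_I\,\sigma(I),
\]
so H\"older's inequality and duality bound $\|h_j\|_{L^p(\sigma)}$ by
$4p$ times the left side of \eqref{eq:layer}. The series
$\sum_{j\in\Z}2^{j/p}\min(1,2^{-j/2})$ converges because $2<p<\infty$.
This proves the maximal inequality.

Apply the inequality to $F_N$. By \eqref{eq:shift} and the theorem of
M.~Riesz,
\[
 \Bigl\|\sup_{n>N}|S_nF-S_NF|\Bigr\|_{L^p(\sigma)}
 \le C_p\|F-S_NF\|_p\longrightarrow0.
\]
Thus the partial sums form a Cauchy sequence $\sigma$-almost everywhere.
By Abel's theorem, their limit is the nontangential limit of $F$.
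\end{proof}

\section{Divergence at the critical exponent}
\label{sec:divergence}

In this section $\mu$ satisfies \eqref{eq:regular}. The divergent series
are assembled from the following blocks.

\begin{proposition}
\label{prop:block}
There is $c_1>0$ such that, for every sufficiently large integer $L$,
there are a rational function $R=R_L$ without poles in $\overline\D$ and
a number $N(L)$ with the following properties. The sequence $N(L)$ is
increasing, $\log N(L)\asymp L$, and
\begin{enumerate}
\item $V_\mu R=R$, and $|R|\le2$ on $E$;
\item $\max_{n\le N(L)}|S_nR(x)|\ge c_1\sqrt L$ for every $x\in E$;
\item $|\widehat R(n)|\le Ce^{-c\sqrt n}$ for $n>N(L)$.
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections. It uses constants
$\varepsilon$, $\Lambda$, and $\rho$, which depend only on $A,s$ and are
chosen in that order. Until $\rho$ is chosen, all constants are
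independent of $\rho$. The lower threshold for $L$ may depend on all
three.

\subsection{A bounded rational product}
Fix an integer $D$ with $D(1-s)\ge2$. For $0<\varepsilon\le1$ and
$0<\rho<\kappa_0/2$, put
\[
 r_k=\rho^{DL+k},\qquad\G_k=\G(r_k)\quad(1\le k\le L),\qquad
 \delta=\frac{\varepsilon}{\sqrt L},\qquad N(L)=r_L^{-4}.
\]
The families $\G_k$ are finite and disjoint. Sums and products over gaps
run over their union unless another range is shown. By
Lemma~\ref{lem:pole} and the choice of $D$,
\begin{equation}
 |b_g-a_g|\le C\rho^{DL(2-s)}\le C\rho^Lr_L
 \label{eq:close}
\end{equation}
for all these gaps. Even for the largest of them, the pole is therefore
much closer to the circle than the length of the smallest.

Choose weights $\beta_g\in\{1,6,36\}$ so that, for each $k$, cyclically
consecutive members of $\G_k$ have different weights. For $g\in\G_k$ put
$\eta_g=\delta\beta_gr_k$, and define
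\begin{equation}
 R(z)=\prod_g\Bigl(1+\frac{\eta_g}{1-z/p_g}\Bigr).
 \label{eq:product}
\end{equation}
The poles are distinct and $R(\infty)=1$, so
\begin{equation}
 R(z)=1+\sum_g\frac{\eta_gQ_g}{1-z/p_g},\qquad
 Q_g=\prod_{h\ne g}\Bigl(1+\frac{\eta_h}{1-p_g/p_h}\Bigr).
 \label{eq:fractions}
\end{equation}
Lemma~\ref{lem:pole} gives $V_\mu R=R$. Since the gaps are disjoint,
$\sum_g\eta_g\le C\delta$.

\begin{lemma}
\label{lem:bounded}
If $\varepsilon$ is small enough and $L$ is large, then $1\le|R|\le2$ on
$E$, and $1\le|Q_g|\le2$ for every $g$.
\end{lemma}

\begin{proof}
We treat both products together. Either $z=e^{ix}$ with $x\in E$, or
$z=p_g$ and $x=a_g$. In the second case the factor $h=g$ is omitted. For
$\xi=z/p_h$, we have the identity
\[
 \Bigl|1+\frac{\eta_h}{1-\xi}\Bigr|^2
 =1+\eta_h+\frac{\eta_h(\eta_h+1-|\xi|^2)}{|1-\xi|^2}.
\]
By \eqref{eq:close}, $|\xi-e^{i(x-a_h)}|\le C\rho^Lr_L$. Also
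$\eta_h\ge\delta r_L$, and $|x-a_h|\ge c_*r_L$ by
Lemma~\ref{lem:generation}(1). For large $L$, it follows that
$\bigl|1-|\xi|^2\bigr|\le\eta_h$ and $|1-\xi|\ge c|x-a_h|$. Hence
\[
 1\le\Bigl|1+\frac{\eta_h}{1-\xi}\Bigr|^2
 \le\exp\Bigl(\eta_h+\frac{C\eta_h^2}{|x-a_h|^2}\Bigr).
\]
The points $a_h$ with $h\in\G_k$ are at least $c_*r_k$ from each other
and from $x$. Thus $\sum_{h\in\G_k}\eta_h^2|x-a_h|^{-2}\le C\delta^2$.
The squared modulus of the full product lies between $1$ and
$\exp(C\delta+CL\delta^2)\le e^{2C\varepsilon}$. This is at most $4$ for
small $\varepsilon$.
\end{proof}

Fix such an $\varepsilon$. Part (1) of Proposition~\ref{prop:block} is
proved. Lemma~\ref{lem:pole} gives $|p_g|\ge\exp(cr_L^2)$. By
\eqref{eq:fractions}, $|\widehat R(n)|\le C\exp(-cnr_L^2)$ for $n\ge1$.
For $n>N(L)$ we have $nr_L^2\ge\sqrt n$, which proves part (3).

\subsection{Alignment of the generations}
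Fix $x\in E$. Let $t_g\in(-\pi,\pi]$ represent $x-a_g$, and put
\[
 \gamma_g=\frac{\eta_gQ_g}{1-e^{it_g}},\qquad
 U_k(n)=\sum_{g\in\G_k}\gamma_ge^{int_g},\qquad n\in\Z.
\]
For $g\in\G_k$, Lemma~\ref{lem:bounded} gives
\begin{equation}
 \frac{\delta r_k}{|t_g|}\le|\gamma_g|\le\frac{C\delta r_k}{|t_g|}.
 \label{eq:gamma}
\end{equation}
Group the gaps by the condition $2^jc_*r_k\le|t_g|<2^{j+1}c_*r_k$,
$j\ge0$. By Lemma~\ref{lem:generation}(3), the $j$th group has at most
$C2^{js}$ members. Therefore
\begin{equation}
 \sum_{g\in\G_k}|\gamma_g|\le C\delta,
 \label{eq:l1}
\end{equation}
and
\begin{equation}
 |U_k(n)-U_k(n')|
 \le C\delta\sum_{j\ge0}2^{-j(1-s)}\min(1,2^jr_k|n-n'|)
 \le C\delta\,(r_k|n-n'|)^{1-s}.
 \label{eq:holder}
\end{equation}

\begin{lemma}
\label{lem:window}
There is $\Lambda=\Lambda(A,s)\ge1$ such that, for each $k$ and each
integer $n'$, some integer $n\in[n',n'+\Lambda/r_k]$ satisfies
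$\Re U_k(n)\ge\delta/20$.
\end{lemma}

\begin{proof}
Write $r=r_k$. All gaps in this proof belong to $\G_k$. The frequencies
$t_h$ are $c_*r$-separated modulo $2\pi$, and $|t_h|\ge c_*r$. Call $h$
and $h'$ partners if $|t_h+t_{h'}|<c_*r/2$. This relation is symmetric,
and each gap has at most one partner.

Let $g$ minimize $|t_g|$. Then $c_*r\le|t_g|\le r$, and $g$ is not its
own partner. Suppose that it has a partner $g'$. The numbers $t_g$ and
$t_{g'}$ have opposite signs, and
\[
 |t_g|\le|t_{g'}|<|t_g|+\tfrac12c_*r\le\tfrac32|t_g|.
\]
A frequency $t_h$ strictly between them would satisfy $|t_h|<|t_g|$. This
is clear on the side of $t_g$, and on the other side it follows from
$|t_h|\le|t_{g'}|-c_*r$. Thus $g$ and $g'$ are consecutive, and one of
$\beta_g,\beta_{g'}$ is at least six times the other. Moreover,
\[
 \frac{|\gamma_g|/\beta_g}{|\gamma_{g'}|/\beta_{g'}}
 =\frac{|Q_g|}{|Q_{g'}|}\cdot\frac{|\sin(t_{g'}/2)|}{|\sin(t_g/2)|}
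 \in[\tfrac12,3].
\]
After interchanging $g$ and $g'$ if necessary, we have
$|\gamma_{g'}|\le|\gamma_g|/2$. Whether or not there is a partner,
$|t_g|\le2r$, so $|\gamma_g|\ge\delta/2$ by \eqref{eq:gamma}.

Put $\phi(n)=1+\cos(nt_g+\arg\gamma_g)$ and expand $\phi U_k$ in
exponentials. The frequencies are $t_h$, $t_h-t_g$, and $t_h+t_g$. One
term is the constant $|\gamma_g|/2$. The term with frequency
$t_{g'}+t_g$, if present, has modulus at most $|\gamma_g|/4$. Every other
frequency is at least $c_*r/2$ from $2\pi\Z$.

Let $W=\lceil\Lambda/r\rceil$. The mean of $e^{int}$ over $W$ consecutive
integers has modulus at most $\pi/(W\dist(t,2\pi\Z))$. By \eqref{eq:l1},
\[
 \frac1W\sum_{n=n'}^{n'+W-1}\phi(n)\Re U_k(n)
 \ge\frac{|\gamma_g|}4-\frac{C\delta}\Lambda\ge\frac\delta{10}
\]
when $\Lambda$ is large. Since $0\le\phi\le2$, one of these integers has
the required property.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:block}]
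We align the finest generation first. Put $n_{L+1}=1$. For
$k=L,L-1,\ldots,1$, use Lemma~\ref{lem:window} to choose $n_k$ with
\[
 0\le n_k-n_{k+1}\le\Lambda/r_k,\qquad\Re U_k(n_k)\ge\delta/20.
\]
Let $n=n_1$. Summing geometric series gives
\[
 1\le n\le3\Lambda/r_L\le N(L),\qquad0\le n-n_k\le2\Lambda\rho/r_k
\]
for large $L$. By \eqref{eq:holder},
$|U_k(n)-U_k(n_k)|\le C\delta(2\Lambda\rho)^{1-s}$. We now fix $\rho$ so
that this is at most $\delta/40$. Then
\begin{equation}
 \Re\sum_{k=1}^LU_k(n)\ge\frac{L\delta}{40}=\frac{\varepsilon\sqrt L}{40}.
 \label{eq:aligned}
\end{equation}

It remains to compare this sum with the Taylor remainder. By
\eqref{eq:fractions},
\[
 R(e^{ix})-S_nR(x)=\sum_g\eta_gQ_g\frac{e^{in(x-b_g)}}{1-e^{i(x-b_g)}}.
\]
By \eqref{eq:close}, both $n|b_g-a_g|$ and $|b_g-a_g|/|t_g|$ are at most
$C\rho^L$. Each term therefore equals
$\gamma_ge^{int_g}(1+O(\rho^L))$. By \eqref{eq:l1}, the remainder differs
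from $\sum_kU_k(n)$ by at most $C\rho^LL\delta$, which tends to zero
uniformly in $x$. Since $|R(e^{ix})|\le2$, \eqref{eq:aligned} proves part
(2) with $c_1=\varepsilon/50$.
\end{proof}

\subsection{Summation of the blocks}
\begin{proof}[Proof of Theorem~\ref{thm:divergence}]
Since $V_\mu$ is an isometry that fixes $R_L$, we have $\|R_L\|_2\le2$.
Hence
\[
 |S_nR_L|\le\min(2\sqrt n,B_L),\qquad
 B_L=\sum_k|\widehat R_L(k)|<\infty.
\]
We shall choose increasing integers $L_j$ and numbers $\tau_j>0$, for
$j\ge1$, such that
\begin{equation}
 \tau_j\le2^{-j}N_{j-1}^{-1/2},\qquad
 \text{where }N_0=1\text{ and }N_j=N(L_j).
 \label{eq:tau}
\end{equation}
The series $\sum_j\tau_jR_{L_j}$ then converges uniformly on $E$ to a
continuous function $f$, and in $H^2$ to $F=V_\mu f$. For $n\le N_j$, the
blocks with index greater than $j$ contribute at most $1$ to $|S_nF|$.
Therefore
\begin{equation}
 \max_{n\le N_j}|S_nF(x)|\ge c_1\tau_j\sqrt{L_j}-\Sigma_j
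 \quad(x\in E),\qquad
 \Sigma_j=1+\sum_{i<j}\tau_iB_{L_i}.
 \label{eq:hump}
\end{equation}
The number $\Sigma_j$ is determined by the earlier choices.

For (1), take equality in \eqref{eq:tau}. Since
$\max_{n\le N(L)}\psi_n=o(\sqrt L)$, we can choose $L_j$ so that the right
side of \eqref{eq:hump} exceeds $j\max_{n\le N_j}\psi_n$. Then
$|S_nF(x)|/\psi_n$ is unbounded for every $x\in E$.

For (2), put $\|h\|_\omega^2=\sum_n\omega_n|\widehat h(n)|^2$.
Proposition~\ref{prop:block}(3) gives
\[
 \|R_L\|_\omega^2\le4\max_{n\le N(L)}\omega_n
 +C\sum_n\omega_ne^{-2c\sqrt n}=o(L).
\]
Set $\tau_j=(\Sigma_j+j)/(c_1\sqrt{L_j})$. Choose $L_j$ so large that
\eqref{eq:tau} holds and $\tau_j\|R_{L_j}\|_\omega\le2^{-j}$. Then
$\|F\|_\omega\le1$, while \eqref{eq:hump} gives $S_*F\ge j$ on $E$ for
every $j$.
\end{proof}

\section{Upper bounds at the critical exponent}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
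For $k\ge0$, put
\[
 \mathcal A_k(x)=2^k\int_{B(x,\pi2^{-k})}|1-\theta|\,|F|\,dm.
\]
The kernel of $S_n$ has modulus at most $\min(n,\pi/|x-y|)$. Hence
\eqref{eq:replace} gives
\begin{equation}
 |S_nF(x)|\le2\sum_{0\le k\le\log_2n}\mathcal A_k(x).
 \label{eq:averages}
\end{equation}
On a dyadic arc $I$ with $|I|=2^{-k}$, we have
$\mathcal A_k\le3\av{1-\theta}_{2,3I}\av{F}_{2,3I}$. By
Lemma~\ref{lem:arc},
\[
 \int\mathcal A_k^2\,d\sigma
 \le C\sum_{|I|=2^{-k}}|I|\,\av{F}_{2,3I}^2\le C\|F\|_2^2.
\]
This and \eqref{eq:averages} prove \eqref{eq:upper} with $\beta=2$.

Now let $\sigma$ satisfy \eqref{eq:regular}. We prove the stronger
estimate
\begin{equation}
 \sum_{k\ge0}\int\mathcal A_k^2\,d\sigma\le C\|F\|_2^2.
 \label{eq:square}
\end{equation}
Write $d(y)=\dist(y,E)$. Fix $x\in E$ and $r=\pi2^{-k}$. By
Lemma~\ref{lem:arc}, the integral of $|1-\theta|^2$ over an arc of radius
$2t$ centered on $E$ is at most $Ct^{2-s}$. For $t\le r$, the set
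$\{y\in B(x,r):d(y)\le t\}$ is covered by $C(r/t)^s$ such arcs, by
\eqref{eq:separated}. The integral of $|1-\theta|^2$ over this set is
thus at most $Cr^{2-s}(t/r)^{2-2s}$. Summing over $t=2^{-j}r$ gives
\[
 \int_{B(x,r)}|1-\theta|^2\,(d/r)^{s-1}\,dm\le Cr^{2-s}.
\]
By the Cauchy--Schwarz inequality,
\[
 \mathcal A_k(x)^2\le Cr^{-s}\int_{B(x,r)}|F|^2\,(d/r)^{1-s}\,dm.
\]
We have $\sigma(B(y,r))\le Cr^s$, and this mass vanishes if $d(y)>r$.
Fubini's theorem gives
\[
 \int\mathcal A_k^2\,d\sigma\le C\int_{\{d\le r\}}|F|^2\,(d/r)^{1-s}\,dm.
\]
For each $y\notin E$, the sum of $(d(y)/r)^{1-s}$ over the radii
$r=\pi2^{-k}\ge d(y)$ is bounded. This proves \eqref{eq:square}.

Estimates \eqref{eq:averages} and \eqref{eq:square} give \eqref{eq:upper}
with $\beta=1$. They also give $S_nF=o(\sqrt{\log n})$ almost everywhere,
because the sum of the first $k$ terms of a square summable sequence is
$o(\sqrt k)$.

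Finally, assume \eqref{eq:upper} and \eqref{eq:weyl} with the same
$\beta$, and put $N_j=2^{2^j}$. Use nontangential boundary values to
define, $\sigma$-almost everywhere,
\[
 \Delta_j=\max_{N_j\le n\le N_{j+1}}|F-S_nF|
 \le|F_{N_j}|+\max_{n\le N_{j+1}}|S_nF_{N_j}|.
\]
The inequality follows from \eqref{eq:shift}. By Clark's isometry and
\eqref{eq:upper},
\[
 \sum_j\int\Delta_j^2\,d\sigma
 \le C\sum_j2^{\beta j}\sum_{n\ge N_j}|\widehat F(n)|^2
 \le C\sum_{n\ge2}|\widehat F(n)|^2(\log n)^\beta<\infty.
\]
Hence $\Delta_j\to0$ at $\sigma$-almost every point.
\end{proof}

\section{The maximal normalized Cauchy transform}
\label{sec:maximal}

The measure in Theorem~\ref{thm:maximal} represents the reciprocal Cauchy
transform of an unbounded Cantor set.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $E_0\subset[0,1]$ be the middle-thirds Cantor set, let
$s=\log2/\log3$, and put
\[
 X=\bigcup_{k\ge0}3^k\bigl(E_0\cup(-E_0)\bigr)\subset\R.
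\]
Let $\mu_X$ be a positive multiple of $s$-dimensional Hausdorff measure
on $X$. By scaling, $\mu_X([x-r,x+r])\asymp r^s$ for all $x\in X$ and all
$r>0$. Since $s<1$, the integral
\[
 G(w)=\int_X\frac{d\mu_X(t)}{t-w}
\]
converges absolutely off $X$, and $|G(w)|\le C\dist(w,X)^{s-1}$. For real
$x\notin X$, we have $G'(x)\ge c\dist(x,X)^{s-2}$. Thus
Lemma~\ref{lem:zero} applies uniformly to all gaps $g$ of $X$. We again
write $\ell_g$ and $a_g$ for their lengths and zeros. By symmetry,
$G(iy)/i$ is positive and comparable to $y^{s-1}$ for $y>0$. Normalize
$\mu_X$ so that $G(i)=i$.

Let $\chi(w)=(w-i)/(w+i)$, and define $H$ on $\D$ by
\[
 H(\chi(w))=\frac i{G(w)},\qquad\Im w>0.
\]
Then $\Re H>0$ and $H(0)=1$. Hence
\[
 H(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)=2\K\nu(z)-1
\]
for a probability measure $\nu$. It is singular, because $G$ is real and
nonzero almost everywhere on $\R$. Put $\zeta_g=\chi(a_g)$. Since
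$|\chi'(a_g)|=2/(1+a_g^2)$,
\begin{equation}
 \nu(\{\zeta_g\})=\lim_{r\uparrow1}\frac{1-r}2|H(r\zeta_g)|
 =\frac1{(1+a_g^2)G'(a_g)}\asymp\frac{\ell_g^{2-s}}{1+a_g^2}.
 \label{eq:mass}
\end{equation}

Let $Y=3^N$ with $N$ large. Put $\lambda=\chi(iY)=(Y-1)/(Y+1)$ and
$f_N(\zeta)=(1-\lambda\zeta)^{-1}$. The number $H(\lambda)$ is positive
and comparable to $Y^{1-s}$, so
\begin{equation}
 \|f_N\|_{L^2(\nu)}^2=\frac{H(\lambda)}{1-\lambda^2}\asymp Y^{2-s}.
 \label{eq:testnorm}
\end{equation}
Since $2\K\nu(1/\lambda)=1-\overline{H(\lambda)}$, formula
\eqref{eq:kernel} gives
\[
 V_\nu f_N(z)=\frac{H(z)+H(\lambda)}{(1-\lambda z)(H(z)+1)}.
\]

Consider a gap $g\subset[2Y/3,Y]$ with $1\le\ell_g\le\sqrt Y$. The
preimage under $\chi$ of the radius ending at $\zeta_g$ joins $i$ to
$a_g$. It therefore contains a point $w$ with $|w-a_g|=\kappa\ell_g$. Put
$z=\chi(w)$. By \eqref{eq:linear}, $|G(w)|\ge c\ell_g^{s-1}$, and hence
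$|H(z)+1|\le C\ell_g^{1-s}$. Also $|H(z)+H(\lambda)|\ge H(\lambda)$, and
\[
 |1-\lambda z|\le1-\lambda+\frac2{|w+i|}\le\frac CY.
\]
Write $\mathcal Mf(\zeta)=\sup_{0<r<1}|V_\nu f(r\zeta)|$. We have shown
that $\mathcal Mf_N(\zeta_g)\ge cY^{2-s}\ell_g^{s-1}$. By
\eqref{eq:mass},
\[
 \mathcal Mf_N(\zeta_g)^2\,\nu(\{\zeta_g\})\ge cY^{2-2s}\ell_g^s.
\]
For each integer $0\le k\le N/2$, the interval $[2Y/3,Y]$ contains
$2^{N-k-2}=\frac14(Y/3^k)^s$ gaps of length $3^k$. Each of these
generations contributes at least $cY^{2-s}$. By \eqref{eq:testnorm},
\[
 \|\mathcal Mf_N\|_{L^2(\nu)}^2\ge cN\|f_N\|_{L^2(\nu)}^2.
\]

By Fatou's lemma, $f\mapsto\|\mathcal Mf\|_{L^2(\nu)}$ is a lower
semicontinuous seminorm on $L^2(\nu)$ with values in $[0,\infty]$. If it
were finite everywhere, it would be bounded by Baire's theorem. The last
estimate excludes this.
\end{proof}

\section{Further questions}
\label{sec:questions}

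\subsection{Individual measures at the critical exponent}
The series \eqref{eq:series} converges almost everywhere for all
$f\in L^2(\mu)$ when $\mu$ is purely atomic. This property fails when
$\mu$ is Ahlfors regular. We do not have a description of all singular
measures with the property. The proof of Theorem~\ref{thm:divergence}
needs many generations of gaps between the length of a gap and the
distance from its pole to the circle. It does not apply to Cantor sets
whose successive scales decrease extremely fast.

\subsection{The Weyl multiplier for arbitrary Clark measures}
By Theorem~\ref{thm:upper}, $\log^2n$ is a Weyl multiplier for every
Clark measure. By Theorem~\ref{thm:divergence}, no sequence of order
$o(\log n)$ has this property. The exact order is determined here for
regular measures. We do not know whether $\log n$ suffices for all Clark
measures.

\begin{thebibliography}{99}

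\bibitem{Al87}
A.~B. Aleksandrov, \emph{Multiplicity of boundary values of inner
functions}, Izv. Akad. Nauk Armyan. SSR Ser. Mat. \textbf{22} (1987),
490--503.

\bibitem{Al89}
A.~B. Aleksandrov, \emph{Inner functions and related spaces of
pseudocontinuable functions}, Zap. Nauchn. Sem. LOMI \textbf{170} (1989),
7--33.

\bibitem{Carleson}
L.~Carleson, \emph{On convergence and growth of partial sums of Fourier
series}, Acta Math. \textbf{116} (1966), 135--157.

\bibitem{CMR}
J.~A. Cima, A.~L. Matheson, and W.~T. Ross, \emph{The Cauchy Transform},
Math. Surveys Monogr. 125, Amer. Math. Soc., 2006.

\bibitem{Clark}
D.~N. Clark, \emph{One dimensional perturbations of restricted shifts},
J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{Den}
S.~A. Denisov, \emph{Pointwise behavior of $SU(1,1)$ nonlinear Fourier
transform}, arXiv:2605.25108.

\bibitem{DL}
F.~Di Plinio and A.~K. Lerner, \emph{On weighted norm inequalities for
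the Carleson and Walsh--Carleson operator}, J. Lond. Math. Soc.
\textbf{90} (2014), 654--674.

\bibitem{HW}
J.~E. Herr and E.~S. Weber, \emph{Fourier series for singular measures},
Axioms \textbf{6} (2017), no.~2, article~7.

\bibitem{Hunt}
R.~A. Hunt, \emph{On the convergence of Fourier series}, in Orthogonal
Expansions and their Continuous Analogues, Southern Illinois Univ. Press,
1968, 235--255.

\bibitem{KK}
J.-P. Kahane and Y.~Katznelson, \emph{Sur les ensembles de divergence des
s\'eries trigonom\'etriques}, Studia Math. \textbf{26} (1966), 305--306.

\bibitem{Kol}
A.~N. Kolmogorov, \emph{Une s\'erie de Fourier--Lebesgue divergente
presque partout}, Fund. Math. \textbf{4} (1923), 324--328.

\bibitem{KM}
S.~Kwapie\'n and J.~Mycielski, \emph{On the Kaczmarz algorithm of
approximation in infinite-dimensional spaces}, Studia Math. \textbf{148}
(2001), 75--86.

\bibitem{LSU}
M.~T. Lacey, E.~T. Sawyer, and I.~Uriarte-Tuero, \emph{A two weight
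inequality for the Hilbert transform assuming an energy hypothesis},
J. Funct. Anal. \textbf{263} (2012), 305--363.

\bibitem{Lerner}
A.~K. Lerner, \emph{On pointwise estimates involving sparse operators},
New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{NV}
F.~Nazarov and A.~Volberg, \emph{The Bellman function, the two-weight
Hilbert transform, and embeddings of the model spaces $K_\theta$},
J. Anal. Math. \textbf{87} (2002), 385--414.

\bibitem{Pol93}
A.~G. Poltoratski, \emph{Boundary behavior of pseudocontinuable
functions}, Algebra i Analiz \textbf{5} (1993), no.~2, 189--210; English
transl., St. Petersburg Math. J. \textbf{5} (1994), 389--406.

\bibitem{Pol03}
A.~Poltoratski, \emph{Maximal properties of the normalized Cauchy
transform}, J. Amer. Math. Soc. \textbf{16} (2003), 1--17.

\bibitem{RS}
M.~C. Reguera and J.~Scurry, \emph{On joint estimates for maximal
functions and singular integrals on weighted spaces}, Proc. Amer. Math.
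Soc. \textbf{141} (2013), 1705--1717.

\bibitem{SZ}
R.~Salem and A.~Zygmund, \emph{On a theorem of Banach}, Proc. Nat. Acad.
Sci. U.S.A. \textbf{33} (1947), 293--295.

\bibitem{Str}
R.~S. Strichartz, \emph{Convergence of mock Fourier series}, J. Anal.
Math. \textbf{99} (2006), 333--353.

\bibitem{TW}
M.-W. Tang and Z.-Y. Wu, \emph{Almost everywhere convergence of mock
Fourier series for the middle-fourth Cantor measure}, arXiv:2607.27796.

\bibitem{With}
M.~Withanachchi, \emph{Canonical Cauchy bases on Ahlfors regular sets},
arXiv:2611.39266.

\bibitem{Zyg}
A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge Univ. Press,
1959.

\end{thebibliography}
\end{document}
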